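# The critical exponent for the dissipative Moore–Gibson–Thompson equation and for non-effectively damped waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical exponent for the source $|u|^p$, in every dimension $n\ge2$, for the dissipative Moore–Gibson–Thompson equation ($\alpha=2$) and for the wave equation with damping $(-\Delta)^{\alpha/2}u_t$, $1<\alpha\le2$. It is the smaller of the Strauss exponent and $2(\alpha n+1)/((\alpha+1)(n-1))$. Global existence requires neither symmetry nor compact support. We also settle the critical case. Whenever the Strauss exponent is critical, small solutions are global at that exponent, although solutions of the undamped equation blow up there.

## 1. Introduction

Let $n\ge2$, $p>1$ and $|D|=\sqrt{-\Delta}$. We study
$$Lu:=\tau u_{ttt}+u_{tt}-\Delta u+\beta|D|^\alpha u_t=|u|^p,\qquad \partial_t^ju(0)=u_j,\tag{1.1}$$
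on $[0,\infty)\times\mathbb R^n$ in two cases.

* **(M)** $\alpha=2$, $0<\tau<\beta$, with data $u_0,u_1,u_2$. This is the dissipative Moore–Gibson–Thompson (MGT) equation.
* **(S)** $\tau=0$, $\beta>0$, $1<\alpha\le2$, with data $u_0,u_1$; we put $u_2=0$ in formulas. This is the whole range of non-effective structural damping. The case $\alpha=2$ is the strongly damped wave equation.

Let $p_S=p_S(n)$ be the Strauss exponent, the positive root of $(n-1)p^2-(n+1)p-2=0$, and set
$$p_\alpha=p_\alpha(n)=\frac{2(\alpha n+1)}{(\alpha+1)(n-1)}.$$

### Known results

For the undamped wave equation the critical exponent is $p_S$; see John [7], Sideris [11], Georgiev–Lindblad–Sogge [5] and Tataru [12]. Blow-up also occurs at $p=p_S$; for $n\ge4$ this is due to Yordanov–Zhang [13] and Zhou [14].

For (M), Chen and Ikehata [2] proved blow-up for $p\le\frac{n+1}{n-1}$. They proved global existence under conditions that include $n\le8$, $p\ge2$ and $p>\frac{n+2}{n-1}$.

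For (S), D'Abbicco and Reissig [3] proved global existence in low dimensions under conditions that include $p\ge2$ and $p>1+\frac{1+\alpha}{n-1}$. The critical exponent for non-effective damping is described as open in [16].

For the strongly damped equation there has been recent progress. The critical exponent is $7/3$ for $n=3$, with blow-up at $7/3$, and it is also below $p_S$ for $n=2$; see the introduction of [15] and the references there. For $n\ge4$, the preprint [15] shows that $p_S$ is critical for *radial, compactly supported* data.

### The result

We take real data $u_j\in C^2$ with
$$\|\mathbf u\|:=\sum_j\sum_{|k|\le2}\sup_x\,(1+|x|)^{n+1}|\partial^ku_j(x)|<\infty,$$
and put $m=\int(u_1+\tau u_2)\,dx$. In case (M) with $n\ge5$ we assume throughout that $p\le n/(n-4)$. This is the local condition $H^2\subset L^{2p}$, and $n/(n-4)>p_S$. Problem (1.1) then has a unique maximal solution (§2).

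**Theorem 1.** *Consider (M) or (S) in any dimension $n\ge2$.*

**(a)** *If $p\ge p_S$ or $p>p_\alpha$, there is $\varepsilon_0>0$ such that the solution is global whenever $\|\mathbf u\|\le\varepsilon_0$.*

**(b)** *If $p<p_S$ and $p\le p_\alpha$, the solution blows up in finite time whenever $m>0$. For $n\ge7$ we assume here that the data are radial and compactly supported.*

The two ranges are complementary, so the critical exponent is $\min\{p_S,p_\alpha\}$. To compare the two numbers, and for later use, put
$$\sigma=n-1-\frac2{p-1},\qquad \kappa=\frac{(n-1)p^2-(n+1)p-2}{2(p-1)},\qquad A=\frac{(\alpha+1)(n-1)}2\,(p-p_\alpha).$$
Direct computation gives
$$p\sigma=\kappa+\tfrac{(n-1)p}2-1,\qquad A+\alpha\sigma-p\sigma=(\alpha-1)\kappa.\tag{1.2}$$
At $p=p_S$ we have $\kappa=0$ and $\sigma>0$, so $p_S-p_\alpha$ has the sign of $p_S-\alpha$. Thus:

* If $p_S\le\alpha$, the critical exponent is $p_S$ and it belongs to the global existence range.
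* If $p_S>\alpha$, it is $p_\alpha$ and it belongs to the blow-up range.

For the MGT and strongly damped equations this reads:

| $n$ | $2$ | $3$ | $4$ | $\ge5$ |
|---|---|---|---|---|
| critical exponent | $10/3$ | $7/3$ | $2$ | $p_S(n)$ |
| at the critical exponent | blow-up | blow-up | global | global |

**What is new.** To my knowledge, the following are new.

1. Global existence down to and including $p_S$ without radial symmetry, even for the strongly damped equation.
2. The critical exponent and the critical case for the MGT equation. This closes the gap left in [2] in every dimension.
3. The critical exponent and the critical case for every $1<\alpha<2$ in every dimension.

I claim nothing new for the strongly damped equation with $n\le3$, or with radial compactly supported data. Existence for $p>p_\alpha$ is the easy part of the theorem and rests on linear estimates of a known type [10, 17]. Part (b) is not proved for nonradial data when $n\ge7$, but this does not affect the value of the critical exponent.

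**Idea of the proof.** A source of size $R$ emits a wave in a shell of width $R$ around the light cone, and the damping spreads this shell after time $R^\alpha$. So scale $R$ acts strongly only on scales $T\le R^\alpha$, for which $\log T\lesssim\log R$. This lets arbitrary powers of a logarithm pass through a scale-invariant weighted estimate, and the nonlinearity then absorbs all logarithmic losses (§§3–4). In the other direction, it gives a recursion between the scales $R$ and $R^\alpha$ that forces blow-up (§§5–6).

**Notation.** Write $z=(t,x)$, $r=|x|$, $|z|=|t|+|x|$, $\langle z\rangle=2+|z|$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Functions of $z$ are defined on $t\ge0$ and extended by zero. Put
$$d(z)=|t-r|+\langle z\rangle^{1/\alpha},\qquad W(z)=\langle z\rangle\,d(z),\qquad \ell(z)=\log\langle z\rangle.$$
For powers of two $T\ge2$ and $Q\ge1$, let
$$\Omega_{T,Q}=\{T\le\langle z\rangle<2T,\ Q\le d(z)<2Q\}.$$
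We only consider nonempty sets $\Omega_{T,Q}$. For these, $\frac12T^{1/\alpha}<Q<4T$ and $|\Omega_{T,Q}|\lesssim T^nQ$.

Let $E$ be the forward fundamental solution of $\partial_t^2-\Delta$. Fix a smooth $\eta:[0,\infty)\to[0,1]$ with $\eta=1$ on $[0,\frac12]$ and $\eta=0$ on $[1,\infty)$.

## 2. The fundamental solution

We use the standard stationary phase bound
$$\Big|\int e^{i(x\cdot\xi\pm t|\xi|)}a(\xi)\,d\xi\Big|\le C_N(1+|z|)^{-\frac{n-1}2}(1+|t-r|)^{-N}.\tag{2.1}$$
It holds for $t\ge0$, every $N$, and smooth $a$ supported in a fixed annulus. The constant is controlled by finitely many derivatives of $a$.

Let $\rho=|\xi|$ and $\mathcal P(\Lambda)=\tau\Lambda^3+\Lambda^2+\beta\rho^\alpha\Lambda+\rho^2$. For $t>0$, the forward fundamental solution $K$ of $L$ is given by
$$\widehat K(t,\xi)=\frac1{2\pi i}\oint\frac{e^{\Lambda t}}{\mathcal P(\Lambda)}\,d\Lambda,$$
where the contour encloses all roots. By the Routh–Hurwitz criterion, the roots have negative real part when $\rho>0$.

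With $\Lambda=\rho\zeta$ and $y=\rho^{\alpha-1}$, the equation $\mathcal P=0$ becomes $\tau y\zeta^3+\zeta^2+\beta y\zeta+1=0$ in both cases. So for small $\rho$ there are two roots
$$\Lambda_\pm(\rho)=\pm i\rho-\rho^\alpha\Big(\frac{\beta-\tau}2+O(y)\Big),\qquad \mathcal P'(\Lambda_\pm)=\rho\,(\pm2i+O(y)),\tag{2.2}$$
with remainders analytic in $y$. In case (M) the third root is close to $-1/\tau$ and analytic in $\rho^2$.

Take a smooth radial dyadic partition of unity $\sum_\lambda\varphi(\xi/\lambda)=1$. Let $\chi=\sum_{\lambda\le\lambda_0}\varphi(\cdot/\lambda)$, with $\lambda_0<1$ small and $\chi(0)=1$. Define
$$\widehat{K_\lambda}=\varphi(\xi/\lambda)\sum_\pm\frac{e^{\Lambda_\pm t}}{\mathcal P'(\Lambda_\pm)},\qquad K^{\rm lo}=\sum_{\lambda\le\lambda_0}K_\lambda,\qquad K^{\rm hi}=K-K^{\rm lo}.$$
By (2.2),
$$\widehat{K_\lambda}=\lambda^{-1}\sum_\pm e^{\pm it|\xi|}a_\lambda^\pm(t,\xi/\lambda),\qquad \|\partial_t^ja_\lambda^\pm(t)\|_{C^k}\le C_k\lambda^{j\alpha}e^{-c\lambda^\alpha t}\quad(j=0,1),\tag{2.3}$$
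where $a_\lambda^\pm(t)$ is supported in $\operatorname{supp}\varphi$.

We measure local size as follows. In case (S), let $[f](x)=[f]_*(x)=\|f\|_{L^\infty(B(x,1))}$. In case (M), let $[f](x)=\|f\|_{L^{2p}(B(x,1))}$ and $[f]_*(x)=\|f\|_{L^2(B(x,1))}$. In both cases
$$\big[|u|^p-|v|^p\big]_*\le p\,([u]+[v])^{p-1}[u-v].\tag{2.4}$$

**Lemma 2.**

1. *We have $|K_\lambda(z)|\lesssim(\lambda/\langle z\rangle)^{(n-1)/2}$ and $\sum_\lambda|K_\lambda|\lesssim W^{-(n-1)/2}$. In particular $K^{\rm lo}\in L^q_{t,x}$ for $p_\alpha<q\le\infty$.*
2. *$K^{\rm lo}(t)$ is bounded in $L^1(\mathbb R^n)$ for bounded $t$.*
3. *For every $N$, $[K^{\rm hi}(t)*f]\le C_Ne^{-ct}\,\big(|x|^{1-n}\langle x\rangle^{-N}\big)*[f]_*$.*
4. *In case (S), for every $\epsilon>0$, $|K(t,x)|\le C_\epsilon r^{2-n-\alpha}$ when $r\ge\max\{1,(1+\epsilon)t\}$.*

*Proof.* (1) Since $d\lesssim1+|t-r|+t^{1/\alpha}$, estimates (2.1) and (2.3) give
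$$|K_\lambda(z)|\lesssim(\lambda/\langle z\rangle)^{\frac{n-1}2}(1+\lambda d(z))^{-N}.$$
Summing in $\lambda$ gives the second bound. If $p_\alpha<q<\infty$, then $(n-1)q/2>1$, so
$$\sum_Q\int_{\Omega_{T,Q}}W^{-(n-1)q/2}\lesssim T^{\,n+\frac1\alpha-(1+\frac1\alpha)\frac{(n-1)q}2}.$$
The exponent is negative because $q>p_\alpha$.

(2) The sum $\sum_\pm e^{\Lambda_\pm t}/\mathcal P'(\Lambda_\pm)$ is a contour integral over a fixed small circle, so it is analytic in $(\rho^\alpha,\rho^2)$. Hence $\widehat{K^{\rm lo}}(t)$ is a multiple of $\chi$ plus a sum of dyadic pieces whose kernels have $L^1$ norm $O(\lambda^\alpha)$.

(3) Consider first large $\rho$. In case (S), the roots are negative elliptic symbols of orders $\alpha$ and $2-\alpha$. In case (M), put $c_*=\sqrt{\beta/\tau}$. The roots are then
$$-\tfrac1\beta+O(\rho^{-1}),\qquad \pm ic_*\rho-\tfrac{\beta-\tau}{2\beta\tau}+O(\rho^{-1}),$$
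with remainders analytic in $1/\rho$. In both cases, $\mathcal P'$ at each root is an elliptic symbol of order $\alpha$. For $\rho$ in a compact subset of $(0,\infty)$, the contour can be taken in $\operatorname{Re}\Lambda\le-c$.

It follows that $\widehat{K^{\rm hi}}=b_0$ in case (S), and $\widehat{K^{\rm hi}}=b_0+\sum_\pm e^{\pm ic_*t|\xi|}b_\pm$ in case (M). Here $b_\pm$ vanish near $\xi=0$, and each amplitude satisfies $|\partial_\xi^kb|\lesssim e^{-ct}\langle\xi\rangle^{-\alpha-|k|}$.

In case (S) this gives $|K^{\rm hi}|\lesssim e^{-ct}r^{1-n}\langle x\rangle^{-N}$, which proves the claim.

In case (M) it gives $\|K^{\rm hi}(t)*f\|_{H^2}\lesssim e^{-ct}\|f\|_2$. Integration by parts also gives $|K^{\rm hi}|\lesssim e^{-ct}r^{-N}$ for $r\ge1+2c_*t$. Split $f$ into its parts inside and outside $B=B(x,2+2c_*t)$. For the outer part use the pointwise bound. For the inner part use $H^2\subset L^{2p}$ and
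$$\|f\|_{L^2(B)}\lesssim\int_{|y-x|\le3+2c_*t}[f]_*(y)\,dy.$$
The claim follows after decreasing $c$.

(4) We have just bounded $K^{\rm hi}$. Since $E(t)$ is supported in $r\le t$ and $\chi(D)$ has a Schwartz kernel, $\chi(D)E=O(r^{-N})$ in the stated region. By (2.2), the dyadic pieces of $K^{\rm lo}-\chi(D)E$ have the form (2.3) with amplitudes $O(\lambda^{\alpha-1}(1+\lambda t))$ in every $C^k$. By (2.1), their sum is
$$\lesssim_\epsilon\sum_\lambda\lambda^{n+\alpha-2}(1+\lambda r)^{1-N}\lesssim r^{2-n-\alpha}.\qquad\square$$

**Solutions.** If $f$ and its derivatives up to order two are $O(\langle x\rangle^{-n-1})$, then so is $|D|^\alpha f$. For $1<\alpha<2$ this follows by splitting the singular integral for $|D|^\alpha$ at distance $1$. Hence the functions $U=\eta(t)(u_0+tu_1+\frac{t^2}2u_2)$ and $G=LU$, defined for $t>0$, satisfy
$$|U|+|G|\lesssim\|\mathbf u\|\,1_{t\le1}\langle x\rangle^{-n-1}.\tag{2.5}$$

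A *solution* on $[0,T)$ is a function $u$, with $[u]$ bounded on $[0,T']\times\mathbb R^n$ for each $T'<T$, that satisfies Duhamel's formula
$$u=U+K*(|u|^p-G).\tag{2.6}$$
By Lemma 2, $\sup[K(t)*f]\le C_T\sup[f]_*$ for $t\le T$. So (2.4) and Picard iteration give a unique maximal solution. If its lifespan is finite, then $[u]$ is unbounded; this is what we call blow-up. Radial data give radial solutions.

Let $u$ be global. Let $\psi$ be smooth, vanish for large $t$, and have all derivatives $O(\langle x\rangle^{-n-1})$. Put $L^*=-\tau\partial_t^3+\partial_t^2-\Delta-\beta|D|^\alpha\partial_t$. Pairing (2.6) with $L^*\psi$ gives
$$\iint|u|^p\psi+B(\psi)=\iint u\,L^*\psi,\tag{2.7}$$
where
$$B(\psi)=\int\Big((u_1+\tau u_2)\psi-(u_0+\tau u_1)\psi_t+u_0(\tau\psi_{tt}+\beta|D|^\alpha\psi)\Big)\Big|_{t=0}dx.$$

## 3. A weighted estimate at the Strauss exponent

In this section $n\ge4$, $q=p_S+1$ and $\gamma=\frac{n-1}2-\frac nq$. The equation defining $p_S$ says that $p_S\gamma=1/q$. In particular $0<\gamma<1/q$.

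**Theorem 3.** *For every $N\ge0$,*
$$\|\ell^NW^\gamma\,(K^{\rm lo}*F)\|_{L^q_{t,x}}\le C_N\|\ell^{N+7}W^{1/q}F\|_{L^{q'}_{t,x}}.$$

The exponents $\gamma$ and $1/q$ are the excluded endpoints of the weighted Strichartz estimate in [5]. The essential point is that the logarithmic loss does not depend on $N$.

We begin with an estimate for free waves. Its proof combines the $r$-weighted multipliers of Dafermos–Rodnianski [4] with Alinhac's ghost weight [1].

**Lemma 4.** *Let $t_0\ge0$, and let $F\in L^2$ be supported in $\{t\ge t_0,\ t+r\le S,\ |t-r|\le P\}$. Then $w=E*F$ satisfies, for $t\ge t_0$,*
$$\int(P+|t-r|)\,|\nabla_{t,x}w(t,x)|^2dx\lesssim P\min\{t-t_0,S\}\,\|F\|_2^2.$$

*Proof.* By density we may take $F$ smooth. Put $v=r^{(n-1)/2}w$ and $f=r^{(n-1)/2}F$. Then
$$v_{tt}-v_{rr}+r^{-2}\mathcal Av=f,\qquad \mathcal A=-\Delta_{\mathbb S^{n-1}}+c_n,\qquad c_n=\tfrac{(n-1)(n-3)}4>0.$$
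In this proof, $|\cdot|$ and $(\cdot,\cdot)$ applied to $v$, $f$ and their derivatives refer to $L^2(\mathbb S^{n-1})$. Let $v_+=v_t+v_r$ and $e_0=r^{-2}(\mathcal Av,v)$. Then
$$2(f,v_+)=(\partial_t-\partial_r)|v_+|^2+r^{-2}(\partial_t+\partial_r)(r^2e_0).$$

Let $h=2+\max\{-1,\min\{1,(r-t)/P\}\}$, so that $1\le h\le3$. Multiply by $r^kh$, with $k=0$ or $1$, and integrate in $r$. There are no boundary terms, since $|v_+|^2+e_0=O(r^{n-3})$ at $r=0$. We obtain
$$\frac d{dt}\int r^kh\,(|v_+|^2+e_0)+\int r^{k-1}h\,\big(k|v_+|^2+(2-k)e_0\big)+\frac2P\int_{|r-t|\le P}r^k|v_+|^2=2\int r^kh\,(f,v_+).$$
The right side is at most the third term on the left plus $\frac92P\int r^k|f|^2$.

Put $\mathcal M(t)=\int(|v_+|^2+e_0)\,dr$. The case $k=0$ gives $\mathcal M(t)\lesssim P\|F\|_2^2$. The case $k=1$ gives $\int\mathcal M\,dt\lesssim PS\|F\|_2^2$. Therefore
$$\int_{t_0}^t\mathcal M\lesssim P\min\{t-t_0,S\}\|F\|_2^2.\tag{3.1}$$

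The density $e=|v_t|^2+|v_r|^2+e_0$ satisfies $e_t=2\partial_r(v_t,v_r)+2(f,v_t)$. Hence
$$\frac d{dt}\int(t-r+2P)\,e\,dr=\mathcal M+2\int(t-r+2P)(f,v_t)\,dr.$$
By the usual energy inequality, the time integral of the last term is at most $6P\big(\int_{t_0}^t\|F(s)\|_2\,ds\big)^2$. By Cauchy–Schwarz this also obeys the bound (3.1).

Finally, $r\le t+P$ on the support of $w$, so $t-r+2P\ge\frac12(P+|t-r|)$ there. Since $c_n>0$, the density $e$ controls $r^{n-1}\int_{\mathbb S^{n-1}}|\nabla_{t,x}w|^2$. $\square$

*Proof of Theorem 3.* Write the $L^{q'}\to L^q$ norm of the operator $F\mapsto1_{\Omega_{T,Q}}K^{\rm lo}*(1_{\Omega_{S,P}}F)$ as
$$\Theta\cdot(TQ)^{-\gamma}(SP)^{1/q}.$$
We claim that for every $k\ge0$,
$$\Theta\le C_k(\log S)^{k+1}(\log T)^{-k}.\tag{3.2}$$
Take $k=N+3$. The pair $\Omega_{T,Q},\Omega_{S,P}$ then contributes $O((\log T\log S)^{-3})$ to the operator norm in the theorem. There are $O(\log T)$ values of $Q$ and $O(\log S)$ values of $P$, so the sum converges. It remains to prove (3.2).

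**Case 1: $Q\ge16S$.** For $z\in\Omega_{T,Q}$ and an earlier point $z'\in\Omega_{S,P}$, we have $W(z-z')\gtrsim TQ$. By Lemma 2(1) and Hölder's inequality, the operator norm is
$$\lesssim(TQ)^{-\frac{n-1}2}(T^nQ)^{1/q}(S^nP)^{1/q}.$$
Thus
$$\Theta\lesssim(S/Q)^{(n-1)/q}\lesssim\min\{1,ST^{-1/\alpha}\}^{(n-1)/q}.$$
If $S\le T^{1/(2\alpha)}$, this is bounded by a negative power of $T$. Otherwise $\log T\lesssim\log S$. Either way (3.2) holds.

**Case 2: $Q<16S$.** Now $T^{1/\alpha}\lesssim S$, so $\log T\lesssim\log S$. It therefore suffices to prove $\Theta\lesssim\log T$.

For $H\in2^{\mathbb Z}$, and $F$ supported in $\Omega_{S,P}$, let
$$\mathcal K_{\lambda,H}F=1_{\Omega_{T,Q}}\cdot\big(K_\lambda1_{H/2<t\le H}\big)*F.$$
On the support of this function, $t\le2S+H$ and $|t-r|\le32S$. So the operator vanishes unless
$$T\lesssim S+H.\tag{3.3}$$
We will show that
$$\|\mathcal K_{\lambda,H}\|_{1\to\infty}\lesssim\Big(\frac\lambda H\Big)^{\frac{n-1}2},\qquad \|\mathcal K_{\lambda,H}\|_{2\to2}^2\lesssim\frac H\lambda\cdot\frac{P\min\{H,S\}\log(2/\lambda)}{1+\lambda Q}.\tag{3.4}$$
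The first bound follows from Lemma 2(1).

For the second, fix $t$ and put $g(x)=P+|t-r|$ and $\Gamma(x)=\lambda^n(1+\lambda r)^{-n-2}$. Since $g$ is 1-Lipschitz,
$$(g(x)+\lambda^{-1})\,(\Gamma*g^{-1})(x)\le\int\frac{\lambda^n}{(1+\lambda|x-y|)^{n+1}}\Big(1+\frac1{\lambda g(y)}\Big)dy\lesssim\log\frac2\lambda.$$
For the last step, note that a spherical shell of thickness $h$ meets any ball of radius $1/\lambda$ in measure $O(h\lambda^{1-n})$, and sum over dyadic $h\in[1,1/\lambda]$. By Cauchy–Schwarz, $|\Gamma*f|^2\le(\Gamma*g^{-1})(\Gamma*(g|f|^2))$. Therefore
$$\int(g+\lambda^{-1})\,|\Gamma*f|^2\,dx\lesssim\log\frac2\lambda\int g\,|f|^2\,dx.\tag{3.5}$$

In (2.3), write $a_\lambda^\pm(t-s)=-\int_{t-s}^\infty\partial_\theta a_\lambda^\pm(\theta)\,d\theta$. Let $w_\theta=E*(1_{I_\theta}F)$, where $I_\theta$ is the time interval $\{s:H/2<t-s\le\min(H,\theta)\}$ determined by our fixed $t$. Then
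$$\int_{I_\theta}e^{\pm i(t-s)|D|}F(s)\,ds=(\partial_tw_\theta\pm i|D|w_\theta)(t).$$
The multiplier $\partial_\theta a_\lambda^\pm(\theta,D/\lambda)$ and its products with the Riesz transforms have kernels $O(\lambda^\alpha e^{-c\lambda^\alpha\theta}\Gamma)$. Hence
$$|\mathcal K_{\lambda,H}F(t)|\lesssim\lambda^{-1}\int_{H/2}^\infty\lambda^\alpha e^{-c\lambda^\alpha\theta}\;\Gamma*|\nabla_{t,x}w_\theta(t)|\,d\theta.$$
Minkowski's inequality, (3.5) and Lemma 4 now give
$$\int(g+\lambda^{-1})|\mathcal K_{\lambda,H}F(t)|^2dx\lesssim\lambda^{-2}e^{-c\lambda^\alpha H}\log\frac2\lambda\;P\min\{H,S\}\int_{t-H}^t\|F(s)\|_2^2\,ds.$$

By (3.3), $T^{1/\alpha}\lesssim P+H^{1/\alpha}$. So on $\Omega_{T,Q}$,
$$Q+\lambda^{-1}\lesssim(g+\lambda^{-1})(1+\lambda H^{1/\alpha}).$$
The exponential absorbs the last factor. Integration in $t$ contributes a factor $H$, and (3.4) follows.

Since $\frac{n-1}2(1-\frac2q)-\frac1q=\gamma$, the Riesz–Thorin theorem yields
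$$\|\mathcal K_{\lambda,H}\|_{q'\to q}\lesssim P^{1/q}\cdot\frac{\lambda^\gamma\log(2/\lambda)}{(1+\lambda Q)^{1/q}}\cdot\frac{\min\{H,S\}^{1/q}}{H^\gamma}.$$
Recall that $0<\gamma<1/q$. The sum of the middle factor over $\lambda$ is $O(Q^{-\gamma}\log2Q)$.

The sum of the last factor over those $H$ satisfying (3.3) is $O(T^{-\gamma}S^{1/q})$. Indeed, if $T\lesssim S$, the sum over all $H$ is $O(S^{1/q-\gamma})$. Otherwise only $H\gtrsim T$ occur.

Thus $\Theta\lesssim\log2Q\lesssim\log T$. $\square$

## 4. Proof of Theorem 1(a)

If $n\le3$, then $p_S>2\ge\alpha$, so $p_S>p_\alpha$. It therefore suffices to treat two cases.

* If $p>p_\alpha$, set $p_0=q=p$ and $w=1$.
* If $n\ge4$ and $p\ge p_S$, set $p_0=p_S$, $q=p_S+1$ and $w=\ell^NW^\gamma$, with $N=7/(p_S-1)$. Then $w^{p_0}=\ell^{N+7}W^{1/q}$ and $q/p_0=q'$.

Define the space-time norms
$$\|g\|_X=\|g\|_\infty+\|wg\|_q,\qquad \|g\|_Y=\|w^{p_0}g\|_{q/p_0}.$$
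In both cases,
$$\|K^{\rm lo}*F\|_X\lesssim\|F\|_Y.\tag{4.1}$$
In the first case this is Young's inequality, because $K^{\rm lo}\in L^p\cap L^\infty$. In the second case, the weighted part is Theorem 3. The $L^\infty$ part follows from Hölder's inequality and $K^{\rm lo}\in L^q$, which holds since $q>2\ge p_\alpha$.

The weight satisfies $1\lesssim w(z)\lesssim\langle z-z'\rangle^Cw(z')$. So convolution with a rapidly decreasing integrable kernel, in $x$ or in $(t,x)$, is bounded on $X$.

Since $K^{\rm lo}*F$ has bounded spatial frequencies, we have $[K^{\rm lo}*F]\lesssim\langle x\rangle^{-k}*_x|K^{\rm lo}*F|$ for every $k$. Since $q/p_0\le2$, we also have $\|F\|_Y\lesssim\|[F]_*\|_Y$. Combining these facts with (4.1) and Lemma 2(3), we get
$$\|[K*F]\|_X\lesssim\|[F]_*\|_X+\|[F]_*\|_Y.$$

For $g,h\ge0$, Hölder's inequality gives
$$\|g^{p-1}h\|_X\le\|g\|_\infty^{p-1}\|h\|_X,\qquad \|g^{p-1}h\|_Y\le\|g\|_\infty^{p-p_0}\|wg\|_q^{p_0-1}\|wh\|_q.$$
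Also $1_{t\le1}\langle x\rangle^{-n-1}\in X\cap Y$. Let $\mathcal Tu$ denote the right side of (2.6). By (2.4) and (2.5),
$$\|[\mathcal T0]\|_X\lesssim\|\mathbf u\|,\qquad \|[\mathcal Tu-\mathcal Tv]\|_X\lesssim\big(\|[u]\|_X+\|[v]\|_X\big)^{p-1}\|[u-v]\|_X.$$
For small data, $\mathcal T$ is a contraction on the ball $\|[u]\|_X\le C\|\mathbf u\|$. Its fixed point is a global solution. $\square$

**Remark.** The proof applies to any nonlinearity that vanishes at $0$ and satisfies (2.4) up to a constant. In case (M) we have $q\le2p$, so $|u|^p\in L^2_{t,x}$. Hence $u\in C([0,\infty);H^2)$, the energy class used in [2].

## 5. Proof of Theorem 1(b)

Suppose that $u$ is a global solution, and let $d\mu=|u|^p\,dx\,dt$. We show that the total mass of $\mu$ is both infinite and finite.

Testing against solutions of the adjoint equation is a familiar device [6, 13]. Our test functions have frequency $1/R$ and are followed up to the damping time $R^\alpha$. They need not be positive.

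### 5.1. Test functions

For an amplitude $b$, define the free wave
$$V_b(z)=\operatorname{Re}\int e^{i(x\cdot\xi-t|\xi|)}b(\xi)\,d\xi.$$
For $b\in C_c^\infty(\mathbb R^n\setminus\{0\})$, large $R$ and $T=R^\alpha$, put
$$\psi_R=\eta(t/T)\,\Phi,\qquad \Phi=\operatorname{Re}\int e^{ix\cdot\xi/R-t\Lambda_+(|\xi|/R)}b(\xi)\,d\xi.$$

**Lemma 5.** *Let $0\le\nu'<\frac{n-1}2$. As $R\to\infty$,*
$$\sup_z\,\langle z\rangle^{\nu'}|\psi_R(Rz)-V_b(z)|\to0,\qquad B(\psi_R)\to mV_b(0).\tag{5.1}$$
*Moreover,*
$$\Big|\iint uL^*\psi_R\Big|\le C_b\Big(R^A\int_{t\ge T/2}\langle z/T\rangle^{-n}d\mu\Big)^{1/p}.\tag{5.2}$$

*Proof.* The function $\Phi(z)$ is given by the formula for $V_b(z/R)$, with $b$ multiplied by
$$\exp\big(-t(\Lambda_+(|\xi|/R)-i|\xi|/R)\big).$$
By (2.2), the exponent is $O(t/T)$ in every $C^k$ on $\operatorname{supp}b$. So (2.1) gives $|\psi_R(Rz)|+|V_b(z)|\lesssim\langle z\rangle^{-(n-1)/2}$. Since $T/R\to\infty$, we also have $\psi_R(Rz)\to V_b(z)$ locally uniformly. This proves the first limit.

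Each of $\partial_t$, $\partial_t^2$ and $|D|^\alpha$ multiplies the amplitude of $\Phi$ by a factor that is $O(1/R)$ in every $C^k$. This proves the second limit.

We have $L^*\Phi=0$. So each term of $L^*\psi_R$ has either at least two derivatives on $\eta(t/T)$, or one derivative on $\eta(t/T)$ and one of the three operators above on $\Phi$. Hence
$$|L^*\psi_R|\lesssim1_{T/2\le t\le T}\,\frac1{TR}\Big(\frac RT\Big)^{\frac{n-1}2}\Big(1+\frac{|t-r|}R\Big)^{-N}.$$
It follows that
$$\|\langle z/T\rangle^{n/p}L^*\psi_R\|_{p'}\lesssim(TR)^{-1}(R/T)^{\frac{n-1}2}(T^nR)^{1/p'}=R^{A/p}.$$
Hölder's inequality gives (5.2). $\square$

**Corollary 6.** *If $p\le p_\alpha$ and $m>0$, then $\mu$ has infinite mass.*

*Proof.* Suppose the mass is finite. Choose $b$ with $V_b(0)=1$ and let $R\to\infty$ in (2.7) with $\psi=\psi_R$. By (5.1) and dominated convergence, the left side tends to $\iint|u|^p+m>0$. Since $A\le0$, the right side tends to $0$ by (5.2). $\square$

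This corollary also applies to the global solutions with $m>0$ and $p_S\le p\le p_\alpha$. So no argument that places $|u|^p$ in $L^1_{t,x}$ can construct them.

From now on we assume the hypotheses of Theorem 1(b). It remains to prove that $\mu$ has finite mass.

### 5.2. A first bound

Let $M(R)=1+\mu(\{|z|\le R\})$ for $R\ge1$. Use (2.7) with $\psi=\eta(t/R)^k\langle x/R\rangle^{-n-1}$, where $k\ge3p'$ is an integer. Then $|B(\psi)|\lesssim1$ and
$$|L^*\psi|\lesssim R^{-2}\eta(t/R)^{k-3}\langle x/R\rangle^{-n-1}.$$
The inequalities of Hölder and Young give $\int\psi\,d\mu\lesssim1+R^{n+1-2p'}$. Since $n+1-2p'=\sigma$,
$$M(R)\lesssim1+R^\sigma.\tag{5.3}$$
If $\sigma\le0$ we are done, so assume $\sigma>0$. Since $\kappa<0$, (1.2) gives
$$\sigma<\frac{n-1}2-\frac1p.\tag{5.4}$$

### 5.3. A positive free wave

We choose $V=V_b$ with $b=c|\xi|^{k-n}e^{-(1+it_0)|\xi|}$, according to the dimension.

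* **$n\le4$.** Take $k=1$, $c=1$ and $t_0=0$. Then
$$V=V^0:=\int_{\mathbb S^{n-1}}\frac{d\vartheta}{1+(t-x\cdot\vartheta)^2}>0.$$

* **$n=5,6$.** Take $k=2$, $c=i$ and $t_0=1$, so that $V=-\partial_tV^0(t+1,x)$. For $x\neq0$, the density of $x\cdot\vartheta$ is a multiple of $(r^2-s^2)_+^{(n-3)/2}$. This is a positive superposition of indicators of symmetric intervals. The convolution of such an indicator with $(1+t^2)^{-1}$ has negative derivative for $t>0$. Hence $V>0$ for $t\ge0$, the case $x=0$ being immediate.

* **$n\ge7$.** Take $k=n-1$ and $c=e^{i\pi(n-1)/2}$. By the formula for the Fourier transform of $|\xi|^{-1}e^{-s|\xi|}$, $\operatorname{Re}s>0$, the function $V$ is a positive multiple of
$$\operatorname{Re}\Big(c\,(1+i(t+t_0-r))^{-\frac{n-1}2}(1+i(t+t_0+r))^{-\frac{n-1}2}\Big).$$
For $r\le t$, both bases have argument in $[\arctan t_0,\pi/2)$. Taking $t_0$ large, we get $V>0$ on the closed cone $r\le t$.

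In every case (5.4) gives $\sigma<\min\{k,\frac{n-1}2\}$; here we use that $p<2$ when $n\ge4$. Fix
$$\sigma<\nu<\nu'<\min\{k,\tfrac{n-1}2\}.$$
By (2.1), the part of $V$ at frequency $\lambda$ is $O(\min\{\lambda^{k-\nu'},\lambda^{-1}\}\langle z\rangle^{-\nu'})$. Thus $|V|\lesssim\langle z\rangle^{-\nu'}$, and for every $\epsilon>0$ there is $b_\epsilon\in C_c^\infty(\mathbb R^n\setminus\{0\})$ with
$$|V-V_{b_\epsilon}|\le\epsilon\langle z\rangle^{-\nu'}.\tag{5.5}$$
After a dilation and multiplication by a positive constant, we may also assume that $V\ge1$ for $|z|\le1$.

Define
$$\widetilde M(R)=\sup_{S\ge R}(R/S)^\nu M(S),$$
which is finite by (5.3). A dyadic decomposition gives, for $J\ge1$,
$$\int\langle z/R\rangle^{-\nu'}d\mu\lesssim\widetilde M(R),\qquad \int_{|z|\ge JR}\langle z/R\rangle^{-\nu'}d\mu\lesssim J^{\nu-\nu'}\widetilde M(R).\tag{5.6}$$

For $n\ge7$ we need the following lemma, which is proved in §6.

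**Lemma 7.** *Let $n\ge7$ and $0<\delta<1$, and put $\mathcal E_R=\{r-t\ge\delta R,\ |z|\le R/\delta\}$. Then $\mu(\mathcal E_R)=o(\widetilde M(R))$ as $R\to\infty$.*

It follows that in every dimension the negative part $V_-$ of $V$ satisfies
$$\int V_-(z/R)\,d\mu=o(\widetilde M(R)).\tag{5.7}$$
For $n\le6$ the integral is zero. For $n\ge7$, the compact set $\{V\le0,\ |z|\le J\}$ does not meet $\{r\le t\}$, so it lies in $\mathcal E_1$ for some $\delta$. Apply Lemma 7 and (5.6), and then let $J\to\infty$.

### 5.4. The recursion

Use (2.7) with the function $\psi_R$ built from $b_\epsilon$. By (5.1) and (5.5), for large $R$,
$$\psi_R(z)\ge V(z/R)-2\epsilon\langle z/R\rangle^{-\nu'}.$$
By (5.6) and (5.7), we get
$$\int\psi_R\,d\mu\ge M(R)-1-(C\epsilon+o(1))\widetilde M(R),$$
with $C$ independent of $\epsilon$. Fix $\epsilon$ small and apply (5.2). This gives
$$M(R)\le C+\tfrac12\widetilde M(R)+C\big(R^A\,\widetilde M(R^\alpha)\big)^{1/p}\tag{5.8}$$
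for large $R$. After enlarging $C$, it holds for all $R\ge1$.

Let $f(\theta)=(A+\alpha\theta)/p$. We have $f(0)\le0$ because $p\le p_\alpha$. We have $f(\sigma)<\sigma$ by (1.2), because $p<p_S$. As $f$ is affine, $f(\theta)<\theta$ on $(0,\sigma]$. Hence the sequence
$$\theta_0=\sigma,\qquad \theta_{j+1}=\max\{f(\theta_j),0\}$$
decreases to $0$.

Put $H_j=\sup_{R\ge1}R^{-\theta_j}M(R)\ge1$. By (5.3), $H_0<\infty$. If $H_j<\infty$, then $\widetilde M(R)\le H_jR^{\theta_j}$, and (5.8) gives
$$M(S)\le\tfrac12\widetilde M(S)+2CH_j^{1/p}S^{\theta_{j+1}}\qquad(S\ge1).$$
Multiply by $(R/S)^\nu$ and take the supremum over $S\ge R$. Since $(R/S)^\nu\widetilde M(S)\le\widetilde M(R)<\infty$, the first term on the right can be absorbed. We obtain
$$H_{j+1}\le4CH_j^{1/p}.$$

So the sequence $H_j$ is bounded. Letting $j\to\infty$ in $M(R)\le H_jR^{\theta_j}$ shows that $M$ is bounded. This contradicts Corollary 6 and proves Theorem 1(b), subject to Lemma 7. $\square$

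## 6. Proof of Lemma 7

Here $u$ is radial, the data have compact support, $p<2$ and $0<\sigma<\frac{n-1}2$. Constants may depend on $\delta$.

### Case (S)

Let $\varsigma_a$ be the uniform probability measure on the sphere $|y|=a$. We have
$$|\widehat{\varsigma_a}(\xi)|\lesssim(a|\xi|)^{-(n-1)/2},\qquad |\widehat K(t,\xi)|\lesssim\min\{t,|\xi|^{-1}\}.$$
The bound by $t$ holds because $\widehat K$ is a divided difference of $e^{\Lambda t}$ at two points of the left half-plane. Plancherel's theorem gives
$$\|K(t)*\varsigma_a\|_2\lesssim t^{1/2}a^{-(n-1)/2}.\tag{6.1}$$

Define the weight
$$\omega(t,x)=R^{-1}\big(\min\{r-t-\delta R/2,\ 2R/\delta-t-r\}\big)_+.$$
It is bounded, and $\omega\ge\delta/2$ on $\mathcal E_R$. For large $R$, the function $U$ vanishes on its support. Since $F=|u|^p-G$ is radial, on that support we have
$$u(t,x)=\int_0^t\!\!\int\big(K(t-s)*\varsigma_{|y|}\big)(x)\,F(s,y)\,dy\,ds.$$
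Fix $0<\epsilon<\delta/4$, suppose $\omega(t,x)>0$, and split this integral into two parts.

*Far part: $|r-|y||>t-s+\epsilon R$.* Every $y'$ with $|y'|=|y|$ satisfies
$$|x-y'|\ge(1+\epsilon\delta/2)(t-s),\qquad |x-y'|\gtrsim_\epsilon R+s+|y|.$$
By Lemma 2(4), (2.5) and (5.6), this part is at most $C_\epsilon R^{2-n-\alpha}\widetilde M(R)$ in absolute value.

*Near part: $|r-|y||\le t-s+\epsilon R$.* Here
$$|y|\ge\delta R/4,\qquad s+|y|\le3R/\delta,\qquad \omega(t,x)\le\omega(s,y)+\epsilon.$$
We estimate this part in $L^p_x$ by Minkowski's inequality, Hölder's inequality on $\{r\le2R/\delta\}$, and (6.1). The mass of $|G|$ in $\{|y|\ge\delta R/4\}$ is $O(1/R)$.

Put $Y(t)=\|\omega u(t)\|_p$ and $Z(t)=\|u(t)\|_{L^p(r\le2R/\delta)}^{p-1}$, so that $\int\omega|u|^pdx\le YZ$. Since $\alpha>1$, the two parts together give, for $0\le t\le2R/\delta$,
$$Y(t)\le CR^{\frac np-n+1}\Big(\int_0^tYZ\,ds+(\epsilon+o(1))\widetilde M(R)\Big),$$
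with $C$ independent of $\epsilon$. By Hölder's inequality and (5.3),
$$\int_0^{2R/\delta}Z\,dt\lesssim R^{\frac1p+\frac\sigma{p'}}=R^{\,n-1-\frac np}.$$
The two powers of $R$ cancel. Gronwall's inequality therefore yields
$$\int\omega\,d\mu\le\int_0^{2R/\delta}YZ\,dt\le C'(\epsilon+o(1))\widetilde M(R),$$
with $C'$ independent of $\epsilon$. As $\epsilon$ is arbitrary, the lemma follows in this case.

### Case (M)

Here $L$ is strictly hyperbolic with propagation speed $c_*$ (see [2]). So $u$ is supported in $r\le r_0+c_*t$ for some $r_0$.

Let $K_1(t,r)$ be the forward fundamental solution on $\mathbb R^2$ of
$$L_1=\tau\partial_t^3+\partial_t^2-(1+\beta\partial_t)\partial_r^2,$$
and put $K_2=(1+\beta\partial_t)K_1$. The Laplace transform of $K_2$ in $t$ is
$$\frac{e^{-|r|\phi(s)}}{2\phi(s)},\qquad \phi(s)=s\sqrt{\frac{1+\tau s}{1+\beta s}}.$$

We use a positivity argument that is classical in linear viscoelasticity [8]. The function $\phi$ is the geometric mean of the complete Bernstein functions $s$ and $\frac\tau\beta s+(1-\frac\tau\beta)\frac s{1+\beta s}$. The geometric mean of two complete Bernstein functions is again one [9, Ch. 7]. Hence $e^{-|r|\phi}$ and $1/\phi$ are completely monotone [9, Ch. 3].

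By Bernstein's theorem, $K_2(\cdot,r)$ and $-\operatorname{sgn}(r)\,\partial_rK_2(\cdot,r)$ are positive measures. Also $K_1=\beta^{-1}e^{-t/\beta}*_tK_2$. Consequently, if $0<\epsilon'<\phi(\epsilon)$ and $\omega=e^{\epsilon'r-\epsilon t}$, then
$$\omega K_2\ \text{ and }\ \omega\,\partial_rK_2\ \text{ are finite measures on }\mathbb R^2,\qquad \omega K_1\in L^1\cap L^\infty.\tag{6.2}$$
Since $\phi(\epsilon)/\epsilon\to1$ as $\epsilon\to0$, we can fix such $\epsilon,\epsilon'$ with $\epsilon-\epsilon'\le\epsilon'\delta^2/2$. Then $\omega\ge e^{\epsilon'\delta R/2}$ on $\mathcal E_R$.

Let $h(r)\ge0$ be a translate of a fixed smooth function, with $h=0$ for $r\le\sqrt R$ and $h=1$ for $r\ge\sqrt R+1$. Put $\tilde v=r^{(n-1)/2}u$ and $v=h\tilde v$. For large $R$ the data vanish on $\operatorname{supp}h$. So, with $c_n$ as in Lemma 4, we have in distributions on $\mathbb R^2$
$$L_1v=|u|^{p-1}|v|-(1+\beta\partial_t)\big(c_nr^{-2}v+2(h'\tilde v)_r-h''\tilde v\big).$$
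Therefore
$$v=K_1*(|u|^{p-1}|v|)-K_2*(c_nr^{-2}v-h''\tilde v)-2\,\partial_rK_2*(h'\tilde v).$$

Take norms with respect to $dt\,dr$ on $\{0\le t\le R/\delta,\ r\ge\sqrt R\}$. They are finite because of the support of $u$. By (5.3),
$$\big\||u|^{p-1}\big\|_{p'}^{p'}\lesssim R^{\sigma-\frac{n-1}2}\to0.$$
The weight $\omega$ is multiplicative. So (6.2), (5.3) and the inequalities of Young and Hölder give
$$\|\omega v\|_p\le C\big(\big\||u|^{p-1}\big\|_{p'}+R^{-1}\big)\|\omega v\|_p+R^Ce^{\epsilon'\sqrt R}.$$
For large $R$ the first term on the right can be absorbed. Hence
$$\mu(\mathcal E_R)\le R^{C'}\exp\big(p\epsilon'(\sqrt R-\delta R/2)\big)\to0.$$
Since $\widetilde M\ge1$, this proves Lemma 7 and completes the proof of Theorem 1. $\square$

## References

1. S. Alinhac, *The null condition for quasilinear wave equations in two space dimensions I*, Invent. Math. 145 (2001).
2. W. Chen, R. Ikehata, *The Cauchy problem for the Moore–Gibson–Thompson equation in the dissipative case*, J. Differential Equations 292 (2021); arXiv:2006.00758.
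3. M. D'Abbicco, M. Reissig, *Semilinear structural damped waves*, Math. Methods Appl. Sci. 37 (2014).
4. M. Dafermos, I. Rodnianski, *A new physical-space approach to decay for the wave equation with applications to black hole spacetimes*, XVIth International Congress on Mathematical Physics, World Scientific, 2010.
5. V. Georgiev, H. Lindblad, C. D. Sogge, *Weighted Strichartz estimates and global existence for semilinear wave equations*, Amer. J. Math. 119 (1997).
6. M. Ikeda, M. Sobajima, K. Wakasa, *Blow-up phenomena of semilinear wave equations and their weakly coupled systems*, J. Differential Equations 267 (2019).
7. F. John, *Blow-up of solutions of nonlinear wave equations in three space dimensions*, Manuscripta Math. 28 (1979).
8. J. Prüss, *Evolutionary Integral Equations and Applications*, Birkhäuser, 1993.
9. R. Schilling, R. Song, Z. Vondraček, *Bernstein Functions: Theory and Applications*, 2nd ed., De Gruyter, 2012.
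10. Y. Shibata, *On the rate of decay of solutions to linear viscoelastic equation*, Math. Methods Appl. Sci. 23 (2000).
11. T. Sideris, *Nonexistence of global solutions to semilinear wave equations in high dimensions*, J. Differential Equations 52 (1984).
12. D. Tataru, *Strichartz estimates in the hyperbolic space and global existence for the semilinear wave equation*, Trans. Amer. Math. Soc. 353 (2001).
13. B. Yordanov, Q. S. Zhang, *Finite time blow up for critical wave equations in high dimensions*, J. Funct. Anal. 231 (2006).
14. Y. Zhou, *Blow up of solutions to semilinear wave equations with critical exponent in high dimensions*, Chinese Ann. Math. Ser. B 28 (2007).
15. *The Strauss exponent for strongly damped waves: the radial case*, arXiv:2612.12667 (2026).
16. *Blow-up and sharp lifespan estimates to the weakly coupled system of structurally damped wave equations with critical nonlinearities*, arXiv:2603.12673 (2026).
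17. *$L^p$–$L^q$ estimates for the dissipative and conservative Moore–Gibson–Thompson equations*, arXiv:2503.01527 (2025).
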